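\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ot}{\mathbf{o}}
\newcommand{\wid}{\mathbf{w}}
\newcommand{\hei}{\mathbf{h}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Age}{\operatorname{Age}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\dc}{{\downarrow}}
\newcommand{\bl}{{\square}}

\title{Well-quasi-ordered graph classes of every countable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

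\begin{abstract}
A hereditary class of finite graphs that is well-quasi-ordered (wqo) by induced
subgraphs has a countable ordinal rank, equal to its maximal order type. Oudrar,
Pouzet and Zaguia record as open the question whether this rank can be an
arbitrary countable ordinal.

We prove that it can, already for bipartite graphs. The same holds for the width
of such a class, and for the height and the Cantor--Bendixson rank of a wqo age.

These results come from a universality theorem: a partial order embeds into some
wqo hereditary class of finite graphs if and only if it is wqo and each of its
elements has finitely many predecessors. The construction also shows that being
wqo is a complete coanalytic property of hereditary graph classes.
\end{abstract}

\section{Introduction}

The induced subgraph relation is not a well-quasi-order (wqo) on all finite
graphs, since the cycles form an antichain. It is one on many hereditary
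classes, such as the cographs \citep{Dam} and the $k$-letter graphs \citep{Pet}.
Describing these classes is a long-standing problem in graph theory and in the
theory of relations \citep{Fra}.

A hereditary class is wqo exactly when its hereditary subclasses are
well-founded under inclusion. It then has an ordinal \emph{rank}, which
coincides with the \emph{maximal order type} of \citet{dJP}. Finite classes have
finite rank, and the class of cliques has rank~$\omega$. Since there are
countably many finite graphs, every rank is countable. \citet[Section~12]{OPZ}
point out that it is unknown whether there are wqo hereditary classes of graphs
of arbitrary countable rank.

Classes that remain wqo when their vertices are labelled by an arbitrary wqo
cannot answer this question. They are defined by finitely many forbidden graphs
\citep{Pou}, so there are countably many of them and their ranks have a
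countable bound. Their structure is now much better understood \citep{DL,DMT},
but these results concern the labelled setting. Without labels, uniformly
recurrent words give continuum many wqo classes \citep{OPZ,PZpaths}, and
\citet{LRZ} found a wqo class of unbounded clique-width. With infinitely many
relations of unbounded arity one has much more freedom, through a construction
of \citet{PS}; see the discussion by \citet{PZwidth}.

The difficulty for graphs lies in heredity. One can easily code a complicated
wqo by a family of graphs. However, a hereditary class also contains all the
fragments of these codes, and the fragments usually include an infinite
antichain.

\paragraph*{Contributions.}
Call a partial order \emph{lower finite} if each element has finitely many
predecessors. Any set of finite graphs, taken up to isomorphism, is lower
finite. We show that this is the only restriction on the wqos found inside wqo
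hereditary classes. Write $\ot$ for the maximal order type, $\D(P)$ for the
finite downsets of $P$ ordered by inclusion, and $\Age(G)$ for the class of
finite induced subgraphs of $G$. Let $\theta$ be the exponential tower of
six~$\omega$'s.

\begin{theorem}[Universality]\label{thm:main}
For every countably infinite, lower finite partial order $P$ there is a
countable bipartite graph $G_P$ with the following properties.
\begin{enumerate}
\item $\D(P)$, and therefore $P$, order-embeds into $\Age(G_P)$.
\item $\Age(G_P)$ is wqo if and only if $P$ is, and in that case
\[
  \ot(P)\;\le\;\ot(\Age(G_P))\;<\;\theta\cdot\omega^{2^{\ot(P)}+1}.
\]
\end{enumerate}
\end{theorem}

We deduce that every countable ordinal is the rank of a wqo hereditary class of
bipartite graphs, which answers the question above. We also determine the
possible values of three related invariants (Table~\ref{tab}). Finally, we show
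that the wqo hereditary classes form a complete coanalytic set, so that no Borel
condition characterises them (Theorem~\ref{thm:complete}).

\begin{table}[ht]
\centering
\caption{Possible values of the invariants, for graphs and for bipartite graphs.}
\label{tab}
\smallskip
\begin{tabular}{llll}
\toprule
\textbf{Object} & \textbf{Invariant} & \textbf{Values} & \\
\midrule
wqo hereditary class & rank (maximal order type) & all $\alpha<\omega_1$ & Thm.~\ref{thm:rank}\\
wqo hereditary class & width & all $\alpha<\omega_1$ & Thm.~\ref{thm:rank}\\
wqo age & height among ages & all $\alpha<\omega_1$ & Thm.~\ref{thm:ages}\\
wqo age & Cantor--Bendixson rank & all $\alpha<\omega_1$ & Thm.~\ref{thm:ages}\\
\bottomrule
\end{tabular}
\end{table}

The closest earlier work is that of \citet{LRZ}. We use their proof scheme: a
long interval of a suitably decorated path contains every small configuration,
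while graphs made of short intervals are handled by Higman's lemma. Decorating a
path by means of a word and a graph on its letters is also a known device
\citep{BBW,ACFL}. The new ingredient is a way to make such a graph behave like a
circuit of \textsc{and} gates. Embeddings must fix a marked root. The property
of being fixed propagates along paths, but it crosses a gate only when both
inputs are fixed. The vertices reached in this way carry the information
about~$P$. All other vertices can be moved into any sufficiently long interval,
and this is why incomplete codes create no infinite antichain.

\paragraph*{Outline of the article.}
Section~\ref{sec:basics} collects the tools. Section~\ref{sec:graph} builds the
circuit and its graph. Section~\ref{sec:bounds} proves Theorem~\ref{thm:main},
and Section~\ref{sec:range} draws the consequences. Two routine verifications
are given in the appendices.

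\section{Basics}\label{sec:basics}

\paragraph*{Well-quasi-orders and their invariants.}
A sequence $x_0,x_1,\dots$ in a quasi-order $A$ is \emph{bad} if
$x_i\not\le x_j$ whenever $i<j$, and $A$ is a \emph{wqo} if all its bad
sequences are finite. For $x\in A$, let $A_{\not\ge x}$, $A_{\perp x}$ and
$A_{<x}$ be the sets of elements that are respectively not above $x$,
incomparable with $x$, and strictly below $x$. Note that $A$ is wqo as soon as
every $A_{\not\ge x}$ is. The \emph{maximal order type}, \emph{width} and
\emph{height} of a wqo are given by the descent equations
\begin{equation}\label{eq:descent}
\begin{gathered}
\ot(A)=\sup_{x\in A}\bigl(\ot(A_{\not\ge x})+1\bigr),\qquad
\wid(A)=\sup_{x\in A}\bigl(\wid(A_{\perp x})+1\bigr),\\
\hei(A)=\sup_{x\in A}\bigl(\hei(A_{<x})+1\bigr).
\end{gathered}
\end{equation}
They do not increase when passing to a subset, and they are countable when $A$
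is. The downsets of a wqo $A$ are well-founded under inclusion, and $A$ has rank
$\ot(A)$ among them. We refer to \citet{DSS} for this material.

We write $\dc X$ for the downward closure of $X$, and $A^*$ for the finite words
over $A$ under the subword embedding. The symbols $\oplus$ and $\otimes$ denote
the natural sum and product of ordinals. The ordinals below $\omega^\gamma$ are
closed under $\oplus$, and those below $\omega^{\omega^\gamma}$ are closed under
$\otimes$. A map $f$ is a \emph{reflection} if $f(x)\le f(y)$ implies $x\le y$.

\begin{fact}\label{fact}
Let $A$ and $B$ be wqos.
\begin{enumerate}
\item A quasi-order that has a reflection into $A$, or is a monotone image of
$A$, is a wqo of maximal order type at most $\ot(A)$.
\item A quasi-order covered by suborders $A$ and $B$ is a wqo of maximal order
type at most $\ot(A)\oplus\ot(B)$. The product $A\times B$ is a wqo and
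$\ot(A\times B)=\ot(A)\otimes\ot(B)$ \citep{dJP}.
\item $A^*$ is a wqo \citep{Hig}. If $\omega\le\ot(A)<\varepsilon_0$, then
$\ot(A^*)=\omega^{\omega^{\ot(A)}}$ \citep{Sch}.
\item $\ot(A)\le\hei(A)\otimes\wid(A)$ \citep[Thm.~4.13]{KT}.
\item If $A$ is a lower finite partial order, then $\D(A)$ is a wqo and
$\ot(\D(A))\le 2^{\ot(A)}$ \citep{AHLSSV}.
\end{enumerate}
\end{fact}

The bound in (5) is stated by \citet{AHLSSV} for the finite subsets of $A$,
quasi-ordered by $\dc X\subseteq\dc Y$. For lower finite $A$, the associated
partial order is $\D(A)$.

We shall apply the following lemma twice.

\begin{lemma}[Comparison up to small exceptions]\label{lem:exceptions}
Let $Q$ be a quasi-order, $R$ a wqo, $\pi\colon Q\to R$ any map, and $\eta$ a
power of $\omega$. Suppose that for every $x\in Q$ the set
\[
E_x=\{y\in Q\mid \pi(x)\le\pi(y)\text{ and }x\not\le y\}
\]
is a wqo with $\ot(E_x)<\eta$. Then $Q$ is a wqo and $\ot(Q)\le\eta\cdot\ot(R)$.
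\end{lemma}
\begin{proof}
By induction on $\ot(R)$. Fix $x\in Q$, let $R'=R_{\not\ge\pi(x)}$, and let
$\beta=\ot(R')<\ot(R)$. By the induction hypothesis, $\pi^{-1}(R')$ is a wqo of
maximal order type at most $\eta\cdot\beta$. Now
$Q_{\not\ge x}\subseteq\pi^{-1}(R')\cup E_x$. Hence $Q_{\not\ge x}$ is a wqo and
\[
\ot(Q_{\not\ge x})\le(\eta\cdot\beta)\oplus\ot(E_x)
=\eta\cdot\beta+\ot(E_x)<\eta\cdot(\beta+1)\le\eta\cdot\ot(R).
\]
As $x$ was arbitrary, $Q$ is a wqo and \eqref{eq:descent} gives the bound.
\end{proof}

\paragraph*{Graphs and ages.}
Graphs are simple and undirected. An \emph{embedding} is an injection that
preserves adjacency and non-adjacency. Let $\mathcal G$ be the set of finite
graphs up to isomorphism, including the empty graph, ordered by embeddability.
A \emph{hereditary class} is a downset of $\mathcal G$. An \emph{age} is a
non-empty directed hereditary class, or equivalently a class of the form
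$\Age(G)$ \citep{Fra}.

The subages of a wqo age $\mathcal A$ are well-founded under inclusion. The rank
of $\mathcal A$ among them is its \emph{height among ages}. This should not be
confused with $\hei(\mathcal A)$, which is at most $\omega$. The subages also
form a subspace of the Cantor space $2^{\mathcal G}$. The
\emph{Cantor--Bendixson rank} of $\mathcal A$ is its rank as a point of that
subspace.

\section{From a Partial Order to a Graph}\label{sec:graph}

In this section and the next, $P$ is a countably infinite, lower finite partial
order. It has a linear extension of type $\omega$. We may therefore assume that
$P=(\N,\le_P)$ and that $i\le_P j$ implies $i\le j$. In particular, each
interval $[0,t)$ is a downset of $P$.

\subsection{The circuit}

We first present $\D(P)$ by an acyclic circuit of fan-in two and finite fan-out.

Consider the pairs $(t,X)$ with $t\in\N$, $X\in\D(P)$ and $X\subseteq[0,t)$.
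For each $t$ there are finitely many such pairs, and at least one. List them as
$(t_n,X_n)_{n\in\N}$ by increasing $t$, breaking ties lexicographically, and
call the integers $n$ \emph{nodes}. Then $(t_0,X_0)=(0,\emptyset)$, and
$1\le t_n\le n$ for $n\ge1$.

Each node $n\ge1$ has two \emph{parents}, which may coincide:
\begin{itemize}
\item $\ell(n)$ is the node of the pair $\bigl(t_n-1,\;X_n\cap[0,t_n-1)\bigr)$;
\item $r(n)$ is the node $t_n-1$ if $X_{t_n-1}\subseteq X_n$, and $r(n)=\ell(n)$
otherwise.
\end{itemize}
Both parents are smaller than $n$. If $m$ is a parent of $n$, then
$t_n\le m+1$, so each node has finitely many children. We write $m^+$ for the
node of $(t_m+1,X_m)$; thus $\ell(m^+)=m$ and $X_{m^+}=X_m$. Let $\sqsubseteq$
be the reflexive transitive closure of the relation ``is a parent of''.

\begin{lemma}\label{lem:circuit}
If $m\sqsubseteq n$, then $X_m\subseteq X_n$. Conversely, if $X_m\subseteq X_n$
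and $t_n>m$, then $m\sqsubseteq n$.
\end{lemma}
\begin{proof}
The first claim holds for parents by definition. For the second, follow the map
$\ell$ from $n$ down to the node $n'$ with $t_{n'}=m+1$. Then
$X_{n'}=X_n\cap[0,m+1)$. This set contains $X_m$, because $X_m\subseteq[0,t_m)$
and $t_m\le m$. Hence $r(n')=m$.
\end{proof}

\subsection{Letters and words}

We introduce \emph{gate symbols} $g_n$ for $n\ge0$, and \emph{input symbols}
$a_n,b_n$ for $n\ge1$. The \emph{index} of each of these symbols is $n$, and its
\emph{kind} is $g$, $a$ or $b$. The \emph{owners} of $g_n$, $a_n$ and $b_n$ are
the nodes $n$, $\ell(n)$ and $r(n)$ respectively. Each node owns finitely many
symbols.

A \emph{letter} is either the \emph{blank} $\bl$ or an expression $x^k$, where
$x$ is a symbol and $k\in\N\cup\{\infty\}$ is called the \emph{stage}. For
$n\ge1$ and $k\in\N$, put $s(n,k)=a_n$ if the binary digit of weight $2^n$ in
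$k$ is $0$, and $s(n,k)=b_n$ otherwise. Any prescription of $s(n,k)$ for
finitely many $n$ is met by arbitrarily large~$k$.

\begin{definition}[Links]\label{def:links}
For $n\ge1$ and $x\in\{a_n,b_n\}$, the letters $g_n^i$ and $x^j$ are
\emph{linked} when
\[
i=j,\qquad\text{or}\qquad i<j\ \text{ and }\ s(n,i)=x.
\]
The relation is symmetric, and no other letters are linked.
\end{definition}

A gate of finite stage is thus linked to both inputs of its own stage, but to
only one input of each later stage. In particular,
\begin{equation}\label{eq:and}
g_n^\infty\text{ is the only letter linked to both }a_n^\infty\text{ and }b_n^\infty .
\end{equation}

For a node $n$, let $x_1,\dots,x_q$ be the input symbols that it owns. We list
them by increasing index, with $a$ before $b$, except that $a_{n^+}$ is moved to
the end. Define words $U_k$ for $k\in\N$, and $W_n^k$ for $n<k\le\infty$, by
$U_0=\bl\bl$ and
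\begin{align*}
W_n^k&=(g_n^k\bl)\;U_n\;(\bl x_1^k)\;U_n\;(\bl x_2^k)\;\cdots\;U_n\;(\bl x_q^k),\\
U_k&=U_{k-1}\;W_0^k\;U_{k-1}\;W_1^k\;\cdots\;U_{k-1}\;W_{k-1}^k\;U_{k-1}
\qquad(k\ge1).
\end{align*}
The recursion is well-founded, since $W_n^k$ refers only to $U_n$. Number the
positions of a word from~$0$. The following properties are immediate by
induction.
\begin{itemize}
\item[(W1)] All these words have even length. Gate letters occur at even
positions, and input letters at odd positions. No two non-blank letters are
consecutive.
\item[(W2)] All stages in $U_k$ are at most $k$. If $x^j$ occurs in any of these
words, then the owner of $x$ is less than $j$.
\end{itemize}

For $d\in\N$, a \emph{$d$-insert} is either a word $W_n^k$ with
$n<d<k\le\infty$, or a word $x^k\bl$ or $\bl x^k$ with $d<k\le\infty$.

\begin{lemma}[Block decomposition]\label{lem:blocks}
Let $d\in\N$. Each word $W_n^\infty$ is a concatenation of blocks that are
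alternately $d$-inserts and copies of $U_d$. Consequently:
\begin{enumerate}
\item a factor of $W_n^\infty$ of length at most $|U_d|$ meets at most one of
these inserts;
\item there is $c_d\in\N$, independent of $n$, such that every factor of
$W_n^\infty$ of length at least $c_d$ contains $U_d$.
\end{enumerate}
\end{lemma}

The proof is a direct induction, given in Appendix~\ref{app:blocks}.

\subsection{The graph and its dependency order}

\begin{definition}
The graph $M$ has vertex set
$V=\{(n,i)\mid n\in\N,\ 0\le i<|W_n^\infty|\}$. The vertex $(n,i)$ carries the
letter at position $i$ of $W_n^\infty$, and its \emph{parity} is that of $i$.
There are two sorts of edges:
\begin{itemize}
\item \emph{path edges}, joining $(n,i)$ and $(n,i+1)$;
\item \emph{link edges}, joining any two vertices whose letters are linked.
\end{itemize}
The vertices with first coordinate $n$ form \emph{wire} $n$.
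\end{definition}

By (W1), parity is a bipartition of $M$, and an edge is a path edge exactly when
it has a blank end. By (W2), each letter $x^\infty$ is carried by a single
vertex. We denote this vertex by $\bar x$; it lies on the wire of the owner of
$x$. Wire $n$ begins with $\bar g_n$ and ends with $\bar a_{n^+}$. We call
$\bar g_0$ the \emph{root}.

Let $\preceq$ be the reflexive transitive relation on $V$ generated by
\[
(n,i)\preceq(n,i+1),\qquad
\bar a_n\preceq\bar g_n,\qquad \bar b_n\preceq\bar g_n .
\]
Each generating pair is lexicographically increasing and wires are finite, so
$\preceq$ is a lower finite partial order. Downsets of $V$ always refer to this
order. The definitions give
\begin{equation}\label{eq:dep}
(m,i)\preceq(n,j)\ \Longrightarrow\ m\sqsubseteq n
\ \Longrightarrow\ \bar g_m\preceq\bar g_n .
\end{equation}

\begin{lemma}\label{lem:V}
If $P$ is a wqo, then so is $(V,\preceq)$, and
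$\ot(V)\le\omega\cdot2^{\ot(P)}$.
\end{lemma}
\begin{proof}
Define $\pi\colon V\to\D(P)$ by $\pi(n,j)=X_n$, and fix $u=(m,i)$. Suppose that
$X_m\subseteq X_n$ and $t_n>m^+$. Since $X_{m^+}=X_m$, Lemma~\ref{lem:circuit}
gives $m^+\sqsubseteq n$. By \eqref{eq:dep},
\[
u\preceq\bar a_{m^+}\preceq\bar g_{m^+}\preceq\bar g_n\preceq(n,j)
\]
for every vertex $(n,j)$ of wire $n$. Only finitely many nodes satisfy
$t_n\le m^+$, so the set $E_u$ of Lemma~\ref{lem:exceptions} is finite. Apply
that lemma with $\eta=\omega$, together with Fact~\ref{fact}(5).
\end{proof}

\section{Upper and Lower Bounds for $\Age(G_P)$}\label{sec:bounds}

We first treat $M$ as a graph with finitely many vertex colours. The colours
will be removed in Section~\ref{sec:colours}.

\begin{definition}
Let $S,S'$ be finite subsets of $V$. An embedding $f\colon M[S]\to M[S']$ is
\emph{faithful} if, for each $v\in S$, the vertices $v$ and $f(v)$ have the same
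parity, are both blank or both non-blank, and are both the root or both
different from it. We write $S\le S'$ when such an embedding exists, and $Q$ for
the resulting quasi-order on the finite subsets of $V$.
\end{definition}

A \emph{run} of $S$ is a maximal set of consecutive vertices of one wire that is
contained in $S$. Its \emph{length} is its number of vertices. Let $Q_c$ be the
set of those $S\in Q$ whose runs all have length at most~$c$. The \emph{core} of
$S$ is the largest downset contained in it:
\[
\core(S)=\{v\in S\mid\dc v\subseteq S\}\in\D(V).
\]

\subsection{Sets with a long run}

\begin{lemma}[Absorption]\label{lem:absorb}
For every $S\in Q$ there is $c\in\N$ with the following property. If $S'\in Q$
contains $\core(S)$ and has a run of length at least $c$, then $S\le S'$.
\end{lemma}
\begin{proof}
Let $C=\core(S)$, and choose $N\ge1$ such that $S$ lies in the wires
$0,\dots,N-1$. If $n\ge1$ and $\bar g_n\in S\setminus C$, then at most one of
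$\bar a_n,\bar b_n$ belongs to $C$, since otherwise $\dc\bar g_n\subseteq S$. We
can therefore choose a finite $k\ge N$ such that
\begin{equation}\label{eq:choice}
\bar g_n\in S\setminus C,\quad x\in\{a_n,b_n\},\quad \bar x\in C
\qquad\Longrightarrow\qquad s(n,k)=x .
\end{equation}
By (W2), all finite stages occurring in $S$ are less than $k$.

Take $c=c_k$ from Lemma~\ref{lem:blocks}, and let $S'$ be as in the statement.
Then $S'$ contains an occurrence of $U_k$. This word has a letter of stage $k$,
so the occurrence lies on a wire numbered at least $k$, and is disjoint from the
wires that meet $S$. It contains occurrences of $W_0^k,\dots,W_{N-1}^k$,
separated from each other by non-empty words. Define $f\colon S\to S'$ by
\[
f(n,i)=\begin{cases}
(n,i)&\text{if }(n,i)\in C,\\
\text{the vertex at position $i$ of the occurrence of $W_n^k$}&\text{otherwise.}
\end{cases}
\]
This map is injective and respects blankness. It preserves parity, because each
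occurrence of $W_n^k$ begins with a gate letter, hence at an even position. The
root belongs to $C$ if it belongs to $S$, and no moved vertex is sent to the
root. It remains to check the two sorts of edges.

\emph{Path edges.} Two consecutive vertices of $S$ are either both in $C$ or
both outside $C$, since $\dc(n,i+1)=\dc(n,i)\cup\{(n,i+1)\}$. So $f$ preserves
path edges. It creates none, because the chosen occurrences are separated from
each other and lie on a wire that avoids $C$.

\emph{Link edges.} The words $W_n^\infty$ and $W_n^k$ differ only in that stage
$\infty$ is replaced by stage $k$. Thus the only letters changed by $f$ are
those of the vertices $\bar x\in S\setminus C$, which go from $x^\infty$ to
$x^k$. As symbols are preserved, it suffices to consider vertices $u,v\in S$
with letters $g_n^i$ and $x^j$, where $x\in\{a_n,b_n\}$.
\begin{itemize}
\item If $i$ and $j$ are finite, then neither letter changes.
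\item If $i$ is finite and $j=\infty$, then the new stage of $v$ still exceeds
$i$. Both before and after applying $f$, there is a link exactly when
$s(n,i)=x$.
\item If $i=\infty$ and $j$ is finite, then the new stage of $u$ still exceeds
$j$. There is no link before or after.
\item If $i=j=\infty$, then $u=\bar g_n$ and $v=\bar x$ are linked. If $u\in C$,
then $v\in C$ and both are fixed. If neither is in $C$, then both images have
stage $k$ and are linked. If only $v$ is in $C$, then the images carry $g_n^k$
and $x^\infty$, which are linked by \eqref{eq:choice}.
\end{itemize}
Hence $f$ is a faithful embedding.
\end{proof}

\subsection{Sets with short runs}

The next lemma does not assume that $P$ is a wqo.

\begin{lemma}\label{lem:short}
For every $c\ge1$, the quasi-order $Q_c$ is a wqo and $\ot(Q_c)<\theta$.
\end{lemma}
\begin{proof}
Choose $d\ge1$ with $|U_d|\ge c$. Choose $e\ge1$ greater than the index of every
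symbol owned by a node less than $d$. Call a letter \emph{low} if it is blank or
has stage at most $d$, and \emph{high} otherwise. By (W2), every non-blank low
letter occurring in $M$ has index less than $e$. In particular, only finitely
many low letters occur.

\emph{Zones and stages of runs.} The \emph{zone} of a high letter is $0$ if its
index is less than $e$, and is its index otherwise. The word $U_d$ has no high
letter. In a $d$-insert $W_n^k$, all high letters have stage $k$ and zone $0$.
Any other $d$-insert has a single high letter. By Lemma~\ref{lem:blocks}(1), all
high letters in a run of length at most $c$ therefore share one zone and one
stage. Call the run \emph{high} if it has such letters, and assign it that zone
and stage. Otherwise call it \emph{low}.

\emph{Types.} The \emph{type} of a run records its length and, for each of its
vertices in order:
\begin{itemize}
\item the parity of the vertex, whether it is the root, and whether its letter
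is low;
\item if the letter is low, the letter itself;
\item if the letter is high, its kind, and also its index when this is less than
$e$;
\item if the letter is a high $g_n^k$ with $n\ge1$ and $k$ finite, the kind of
$s(n,k)$.
\end{itemize}
The set $T$ of types of runs of length at most $c$ is finite.

Let $u,v$ belong to runs $R,R'$ of a set in $Q_c$, possibly with $R=R'$. We
claim that the following data determine whether their letters are linked:
\begin{itemize}
\item[$(*)$] the types of $R$ and $R'$; the positions of $u$ and $v$ in them;
and, when both runs are high, whether their zones are equal and, if so, which of
$<,=,>$ holds between their stages.
\end{itemize}
The data give the kinds of the letters, so we may assume that $u$ carries a gate
letter and $v$ an input letter. We go through Definition~\ref{def:links}.
\begin{itemize}
\item If both letters are low, they are recorded in the types.
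\item If the letter of $u$ is high and that of $v$ is low, there is no link.
\item If $u$ carries a low letter $g_n^i$ and the letter of $v$ is high, there
is a link exactly when $n\ge1$ and the symbol of $v$ is $s(n,i)$. Since $n<e$,
the types tell us whether this is so.
\item If both letters are high, their indices are equal exactly when the zones
are equal and non-zero, or both zones are $0$ and the recorded indices agree.
When the indices are equal, the link depends only on the comparison of the
stages and on the recorded kinds.
\end{itemize}
This proves the claim.

\emph{Encoding.} For $S\in Q_c$, let $\mu\in\N^T$ count its low runs by type.
For each zone $z$, list in increasing order the stages of the high runs of $S$
in that zone. Replace each stage $k$ by the vector in $\N^T$ that counts the
runs of zone $z$ and stage $k$ by type. This gives a word $w_z\in(\N^T)^*$. If
$z_1<\dots<z_p$ are the non-zero zones that occur in $S$, put
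\[
\operatorname{code}(S)=\bigl(\mu,\;w_0,\;(w_{z_1},\dots,w_{z_p})\bigr)
\ \in\ K=\N^T\times(\N^T)^*\times\bigl((\N^T)^*\bigr)^* .
\]

Suppose that $\operatorname{code}(S)\le\operatorname{code}(S')$. The third
component gives an injection from the non-zero zones of $S$ to those of $S'$,
which we extend by $0\mapsto0$. For each zone, the corresponding word embedding
gives a strictly increasing map on stages. The inequalities between vectors then
give a type-preserving injection from the runs of $S$ to the runs of $S'$. It
preserves equality and inequality of zones, and the comparison of stages within
each zone.

Map each run onto its image, position by position. There are no path edges
between distinct runs, so this map preserves and reflects path edges. It
preserves the data $(*)$, so it also preserves and reflects link edges. It is
faithful by the definition of types. Hence $S\le S'$.

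Thus $\operatorname{code}$ is a reflection of $Q_c$ into $K$. By
Fact~\ref{fact}(2,3), the three factors of $K$ are wqos of maximal order types
\[
\omega^{|T|},\qquad\omega^{\omega^{\omega^{|T|}}},\qquad
\omega^{\omega^{\omega^{\omega^{\omega^{|T|}}}}} .
\]
These ordinals are less than $\theta$, and so is their natural product.
Fact~\ref{fact}(1) concludes the proof.
\end{proof}

\begin{proposition}\label{prop:Q}
If $P$ is a wqo, then so is $Q$, and $\ot(Q)\le\theta\cdot\omega^{2^{\ot(P)}}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:V} and Fact~\ref{fact}(5), $\D(V)$ is a wqo and
\[
\ot(\D(V))\le2^{\omega\cdot2^{\ot(P)}}=\omega^{2^{\ot(P)}}.
\]
Consider the map $\core\colon Q\to\D(V)$. By Lemma~\ref{lem:absorb}, for each
$S$ the exceptional set $E_S$ of Lemma~\ref{lem:exceptions} is contained in some
$Q_c$. By Lemma~\ref{lem:short}, we may apply Lemma~\ref{lem:exceptions} with
$\eta=\theta$.
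\end{proof}

\subsection{Rigidity of downsets}

Lemma~\ref{lem:absorb} moves everything outside the core. The core itself cannot
be moved, and this will give the lower bound.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $S\in\D(V)$ contain the root. Let $f\colon M[S]\to M$ be an embedding that
fixes the root, and such that $f(v)$ is blank exactly when $v$ is. Then $f$ is
the identity on $S$.
\end{lemma}
\begin{proof}
We argue by induction along $\preceq$. Let $v\in S$ be different from the root,
and assume that $f$ fixes every vertex strictly below $v$.

Suppose that $v=(n,i)$ with $i\ge1$. The edge from $(n,i-1)$ to $v$ has a blank
end, so its image is a path edge at $(n,i-1)$. Hence $f(v)=v$, or $i\ge2$ and
$f(v)=(n,i-2)$. The latter vertex is fixed, so injectivity gives $f(v)=v$.

Suppose that $v=\bar g_n$ with $n\ge1$. Then $f(v)$ is a non-blank neighbour of
the fixed non-blank vertices $\bar a_n$ and $\bar b_n$. Both edges must be link
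edges. By \eqref{eq:and}, $f(v)$ carries $g_n^\infty$, so $f(v)=v$.
\end{proof}

\subsection{Removing the colours}\label{sec:colours}

Let $M'$ be obtained from $M$ by adding two vertices $y_0,y_1$, where $y_i$ is
adjacent exactly to the blank vertices of parity $i$. The graph $M'$ is
bipartite. A faithful embedding extends by the identity to any subset of
$\{y_0,y_1\}$.

\begin{lemma}\label{lem:cycles}
The induced cycles of $M'$ have only finitely many lengths.
\end{lemma}
\begin{proof}
The word $U_2$ contains the linked letters $a_1^2$ and $g_1^2$, and $g_1^2$ is
not at an end. Any occurrence of $U_2$ therefore induces a graph with a vertex
of degree at least three. By Lemma~\ref{lem:blocks}(2), the trace on $V$ of an
induced cycle of $M'$ belongs to $Q_{c_2}$. By Lemma~\ref{lem:short}, the graphs
$M'[S\cup Y]$ with $S\in Q_{c_2}$ and $Y\subseteq\{y_0,y_1\}$ form a wqo. As
cycles of different lengths are incomparable, only finitely many lengths occur.
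\end{proof}

\begin{definition}
Take the three least even integers $\ge4$ that are not lengths of induced cycles
of~$M'$. The graph $G_P$ is obtained from $M'$ by attaching cycles of these
lengths at $\bar g_0$, $y_0$ and $y_1$ respectively. The three cycles are
disjoint, and each meets $M'$ only in its attachment vertex. We write $Z$ for
the finite set of vertices of $G_P$ outside $V$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G_P$ is countable and bipartite.

(1) For $p\in P$, let $n(p)\ge1$ be the node of the pair $(p+1,\dc p)$. For
$X\in\D(P)$, let $S_X$ be the union of wire $0$ and
$\dc\{\bar g_{n(p)}\mid p\in X\}$. Then $S_X\in\D(V)$. Put
\[
H_X=G_P[S_X\cup Z].
\]
If $X\subseteq Y$, then $H_X$ is an induced subgraph of $H_Y$.

Conversely, let $f\colon H_X\to H_Y$ be an embedding. Every cycle of $G_P$
either lies in $M'$ or is one of the three attached cycles. By the choice of
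lengths, $f$ maps each attached cycle onto itself. The attachment vertex has
degree at least three in $H_X$, because it has a neighbour on wire~$0$. The
other vertices of the cycle have degree two in $G_P$. Hence $f$ fixes
$\bar g_0$, $y_0$ and $y_1$, permutes $Z$, and maps $S_X$ into $S_Y$.

A vertex of $V$ is blank exactly when it is adjacent to $y_0$ or $y_1$. So
Lemma~\ref{lem:rigid} applies to the restriction of $f$ to $S_X$, and
$S_X\subseteq S_Y$. Let $p\in X$. The vertex $\bar g_{n(p)}$ belongs to $S_Y$
and is not on wire~$0$. Therefore $\bar g_{n(p)}\preceq\bar g_{n(q)}$ for some
$q\in Y$. By \eqref{eq:dep} and Lemma~\ref{lem:circuit}, $\dc p\subseteq\dc q$,
whence $p\in Y$.

Thus $X\mapsto H_X$ is an order embedding of $\D(P)$ into $\Age(G_P)$.
Composing it with $p\mapsto\dc p$ embeds $P$.

(2) If $\Age(G_P)$ is a wqo, then by (1) so is $P$, and
$\ot(P)\le\ot(\Age(G_P))$.

Now assume that $P$ is a wqo. The neighbours in $Z$ of a vertex of $V$ depend
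only on its parity, on whether it is blank, and on whether it is the root. So
for each $Z'\subseteq Z$, the map $S\mapsto G_P[S\cup Z']$ is monotone on $Q$.
The images of these finitely many maps cover $\Age(G_P)$. By
Proposition~\ref{prop:Q} and Fact~\ref{fact}(1,2), this age is a wqo, and
\[
\ot(\Age(G_P))\le\bigl(\theta\cdot\omega^{2^{\ot(P)}}\bigr)\otimes2^{|Z|}
<\theta\cdot\omega^{2^{\ot(P)}+1}. \qedhere
\]
\end{proof}

\begin{corollary}
A partial order embeds into a wqo hereditary class of finite graphs if and only
if it is a lower finite wqo. The class can then be chosen to be an age of
bipartite graphs.
\end{corollary}
\begin{proof}
Necessity is clear. In a lower finite wqo, the elements with a given number of
predecessors form an antichain, which is finite. The order is therefore
countable. If it is finite, add a copy of $\omega$ on top. Then apply
Theorem~\ref{thm:main}.
\end{proof}

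\section{The Range of the Invariants}\label{sec:range}

We use the classical device of intersecting two linear orders. For a linear
order $L=(\N,\le_L)$, define $P_L$ on $\N$ by
\[
i\le_{P_L}j\iff i\le j\ \text{ and }\ i\le_L j .
\]
This order is lower finite and satisfies the convention of
Section~\ref{sec:graph}.

\begin{lemma}\label{lem:L}
$\Age(G_{P_L})$ is a wqo if and only if $L$ is a well-order. If $L$ has order
type $\delta$, this age contains a strictly increasing chain of ages
$(\mathcal A_\beta)_{\beta\le\delta}$ such that
$\mathcal A_\lambda=\bigcup_{\beta<\lambda}\mathcal A_\beta$ for every limit
ordinal $\lambda\le\delta$.
\end{lemma}
\begin{proof}
If $L$ is a well-order, then $P_L$ embeds into the wqo $\omega\times L$.
Otherwise $L$ has an infinite descending sequence. Some infinite subsequence of
it increases in $\N$, and is an antichain of $P_L$. Theorem~\ref{thm:main} gives
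the first claim.

For the second, let $I_\beta$ be the initial segment of $L$ of type $\beta$. It
is a downset of $P_L$. Put
\[
\mathcal A_\beta=\dc\{H_X\mid X\in\D(P_L),\ X\subseteq I_\beta\}.
\]
The sets $X$ involved include $\emptyset$ and are closed under finite unions, so
$\mathcal A_\beta$ is an age. The chain is continuous at limits because each $X$
is finite. If $\beta<\gamma$ and $p\in I_\gamma\setminus I_\beta$, then
$H_{\dc p}\in\mathcal A_\gamma\setminus\mathcal A_\beta$, since $X\mapsto H_X$
is an order embedding.
\end{proof}

\subsection{Rank and width of hereditary classes}

\begin{theorem}\label{thm:rank}
Every countable ordinal is the maximal order type, and hence the rank, of a wqo
hereditary class of finite bipartite graphs. Every countable ordinal is also the
width of such a class.
\end{theorem}
\begin{proof}
Let $\alpha<\omega_1$, and choose a countable ordinal
$\delta=\omega^{\omega^\gamma}>\max(\alpha,\omega)$. Let $\mathcal A$ be the age
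$\mathcal A_\delta$ of Lemma~\ref{lem:L}. The chain of subclasses below it shows
that $\ot(\mathcal A)\ge\delta$. We have $\hei(\mathcal A)\le\omega<\delta$, and
the ordinals below $\delta$ are closed under $\otimes$. Hence
Fact~\ref{fact}(4) gives $\wid(\mathcal A)\ge\delta$ as well.

Let $\nu$ be either $\ot$ or $\wid$. By well-foundedness, there is an
inclusion-minimal hereditary class $\mathcal C\subseteq\mathcal A$ with
$\nu(\mathcal C)\ge\alpha$. For each $H\in\mathcal C$, the set
$\mathcal C_{\not\ge H}$ is a proper hereditary subclass of $\mathcal C$, and it
contains $\mathcal C_{\perp H}$. Thus
$\nu(\mathcal C_{\perp H})\le\nu(\mathcal C_{\not\ge H})<\alpha$. By
\eqref{eq:descent}, $\nu(\mathcal C)\le\alpha$.
\end{proof}

\subsection{Height and Cantor--Bendixson rank of ages}

\begin{theorem}\label{thm:ages}
Every countable ordinal is the height among ages of a wqo age of bipartite
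graphs. Every countable ordinal is also the Cantor--Bendixson rank of such an
age.
\end{theorem}
\begin{proof}
Let $\alpha<\omega_1$, and apply Lemma~\ref{lem:L} with
$\delta=\omega^{\alpha+1}$. Let $\mathcal X$ be the set of subages of
$\mathcal A_\delta$. The rank of $\mathcal A_\delta$ in $(\mathcal X,\subseteq)$
is at least $\delta>\alpha$. So some member of $\mathcal X$ has rank exactly
$\alpha$, and this rank is its height among ages.

Now view $\mathcal X$ as a topological space. Since $\mathcal A_\delta$ is a
wqo, each $\mathcal B\in\mathcal X$ is defined within $\mathcal A_\delta$ by
finitely many forbidden graphs. The subages of $\mathcal B$ thus form an open
subset of $\mathcal X$. This has two consequences. First, $\mathcal X$ is
scattered, because an inclusion-minimal member of any non-empty subset is
isolated in that subset. Second, the Cantor--Bendixson rank of $\mathcal B$
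equals its rank as a point of $\mathcal X$.

The map $\beta\mapsto\mathcal A_\beta$ is a continuous injection of the ordinal
interval $[0,\delta]$ into $\mathcal X$. The point $\delta$ has rank $\alpha+1$
in that interval, so the $\alpha$-th derivative of $\mathcal X$ is non-empty. As
$\mathcal X$ is scattered, this derivative has an isolated point, which is an
age of Cantor--Bendixson rank~$\alpha$.
\end{proof}

\subsection{The complexity of being wqo}

A subset of a Polish space is \emph{analytic} if it is the projection of a Borel
set, and \emph{coanalytic} if its complement is analytic. The well-orders form a
complete coanalytic subset of the space of linear orders on $\N$, and in
particular a non-analytic one \citep{Kec}.

\begin{theorem}\label{thm:complete}
The set of wqo hereditary classes is a coanalytic subset of $2^{\mathcal G}$,
and is complete for coanalytic sets under Borel reductions. In particular, it is
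neither Borel nor analytic. The same holds for the set of wqo ages of bipartite
graphs.
\end{theorem}
\begin{proof}
Being hereditary, being an age and consisting of bipartite graphs are Borel
conditions on a class. Containing an infinite bad sequence is an analytic
condition. Both sets are therefore coanalytic. The map
$L\mapsto\Age(G_{P_L})$ is Borel, as checked in Appendix~\ref{app:borel}. By
Lemma~\ref{lem:L}, it reduces the set of well-orders to each of the two sets.
\end{proof}

\begin{remark}
It follows that for any analytic family of wqo hereditary classes, some wqo
hereditary class is contained in no member of the family. Otherwise ``being a
hereditary subclass of a member'' would be an analytic definition of the wqo
hereditary classes. This applies, for instance, to any family that depends in a
Borel way on a uniformly recurrent word.
\end{remark}

\section{Conclusion}

Every lower finite wqo occurs inside a wqo hereditary class of bipartite graphs.
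As a result, the ranks of such classes are exactly the countable ordinals, in
contrast with the bounded ranks of labelled wqo classes. We close with three
questions that our method leaves unanswered.

\paragraph*{Permutations.}
Do wqo permutation classes, or wqo hereditary classes of permutation graphs,
have arbitrary countable rank? Lemma~\ref{lem:absorb} moves vertices to a
distant wire while fixing the core. For permutations, such a move would also
have to respect two linear orders.

\paragraph*{Bounded clique-width.}
Is there a countable bound on the ranks of wqo hereditary classes of bounded
clique-width? Our construction relies on an infinite alphabet in which every
letter of finite stage that is used recurs in all long runs.

\paragraph*{Exact values.}
Theorem~\ref{thm:main} shows that $\ot(P)$ and $\ot(\Age(G_P))$ lie below the
same $\varepsilon$-numbers, but it leaves a doubly exponential gap between the
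bounds. What is the least rank of a hereditary graph class into which a given
lower finite wqo embeds?

\appendix

\section{Appendix to Section~\ref{sec:graph}: the block decomposition}
\label{app:blocks}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Call a word \emph{alternating} if it is a concatenation in which $d$-inserts and
copies of $U_d$ alternate. If $n<d<k$, then $W_n^k$ is a single insert. For
$n\ge d$, we prove by induction that
\begin{itemize}
\item[(i)] $U_n$ is alternating, and its first and last blocks are copies of
$U_d$;
\item[(ii)] for $n<k\le\infty$, the word $W_n^k$ is alternating, and its first
and last blocks are inserts.
\end{itemize}
Statement (i) is trivial for $n=d$. For each $n\ge d$, (i) implies (ii), because
the bracketed two-letter words in the definition of $W_n^k$ are inserts.
Finally, $U_{n+1}$ consists of copies of $U_n$ separated by the words
$W_m^{n+1}$ with $m\le n$. Each of these words is alternating, and begins and
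ends with an insert. This gives (i) for $n+1$.

A factor that meets two inserts contains a whole copy of $U_d$ and at least two
more letters. This proves (1).

The length of $W_n^k$ does not depend on $k$, so the $d$-inserts have a maximal
length $\Lambda$. A factor that contains no copy of $U_d$ meets at most one
insert, and at most two of the blocks $U_d$, each only in part. Its length is
therefore less than $c_d=\Lambda+2|U_d|$. This proves (2).
\end{proof}

\section{Appendix to Section~\ref{sec:range}: the reduction is Borel}
\label{app:borel}

We show that, for each finite graph $H$, the set of linear orders $L$ with
$H\in\Age(G_{P_L})$ is Borel.

The nodes $n$ with $t_n\le N$, together with their parents, depend only on the
restriction of $L$ to $[0,N)$. They include all children of the nodes
$0,\dots,N-1$. Hence this restriction determines the words
$W_0^\infty,\dots,W_{N-1}^\infty$, and so the subgraph of $M$ on the first $N$
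wires.

An embedding of a finite graph uses finitely many wires. It follows that the
condition $H\in\Age(M')$ is open in $L$. For any fixed triple $\tau$ of cycle
lengths, the same is true of the condition that $H$ embeds into $M'$ with cycles
of lengths $\tau$ attached. The condition that $\tau$ is the triple used in the
definition of $G_{P_L}$ is a finite Boolean combination of conditions of the
first form, with cycles in place of $H$. Taking the union over the countably
many triples $\tau$ gives the claim.

\end{document}
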